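\documentclass[preprint,floats,tightenlines,11pt,eqsecnum,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tz}{\tilde\zeta}
\begin{document}

\title{UNIQUENESS OF $\pi\pi$ PHASE SHIFT ANALYSES FOR ALL PARTIAL WAVES\\
IN $\pi^- p \to \pi^-\pi^+n$ ON POLARIZED TARGET}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the angular moments of $\pi^-p\to\pi^-\pi^+n$ on a transversely polarized target determine the production amplitudes up to two phases and two complex conjugations, which these moments cannot detect. This holds for every cutoff $J\geq1$ on the dipion spin and every cutoff $1\leq\Lambda\leq J$ on its helicity, for all amplitudes outside a closed set of measure zero. The Up--Down and Barrelet ambiguities are therefore absent from exact data, and the error of the amplitudes is bounded linearly by the error of the moments. The polarization component in the production plane is essential. For $S$ and $P$ waves we give an explicit equation that selects the solution.

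With the pion pole residue, the $\pi^0\pi^0$ cross section and the isospin 2 amplitude, the result fixes all $\pi\pi$ phase shifts and inelasticities under stated non-degeneracy conditions. The solution is in closed form when the $P$ wave is elastic. With $D$ waves present no wave needs to be elastic. Neither the relative phase $\omega$ of the transversity amplitudes nor a vertex correction factor enters. We also solve exactly the joint $S$-wave equations which Svec treated approximately. They have a one-parameter family of solutions, and the inelasticity given by his prescription is $\sqrt{\cos2\delta^2_S}$, whatever the production data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Pion-pion scattering with spin $\ell$ and isospin $I$ is described by the partial waves
\begin{equation}
f^I_\ell=\frac{\eta^I_\ell e^{2i\delta^I_\ell}-1}{2i}. \label{pw}
\end{equation}
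In the resonance region they are inferred from the pion pole in $\pi N\to\pi\pi N$~\cite{chew,mms}. The inference has two steps. An amplitude analysis converts angular moments into production amplitudes, and a phase-shift analysis converts these into the $f^I_\ell$. Each step involves quadratic equations and each has produced several solutions.

On an unpolarized target the first step is underdetermined. If the nucleon spin is ignored, discrete ambiguities remain. They come from the Barrelet zeros~\cite{barrelet} and were classified by Chung~\cite{chung}. A transversely polarized target supplies three families of moments, called $t$, $p$ and $r$~\cite{lutz,becker}. For dipion helicities up to 1 and spins up to $J=1,2,3$ there are 15, 31 and 47 moments for 14, 26 and 38 real parameters~\cite{klr97}. Such counting does not exclude discrete ambiguities, which were sought by fits from many starting points. Below 980 MeV the CERN data gave the branches Up and Down, each with a flat and a steep phase shift~\cite{klr97}. The Cracow group chose Down-flat by means of unitarity, $\pi^0\pi^0$ data and Roy's equations~\cite{klr02,kll}. Dispersive analyses have since become precise~\cite{acgl,gkpy}, but several of the experimental phase-shift sets still come with discrete ambiguities~\cite{sinn}.

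Svec~\cite{svec15} obtained analytical solutions for $\delta^0_S$ and $\eta^0_S$ from the $S$- and $P$-wave amplitudes, and found them consistent with his proposed $\rho^0(770)-f_0(980)$ spin mixing. His analysis starts from several solutions for the production amplitudes and sets the relative phase $\omega$ of opposite transversities to $\pm\pi$. It fixes a vertex factor by an approximation in which a trial inelasticity is inserted. He suggested that future polarized target data could give a unique $\delta^0_S$.

We prove uniqueness, for the $S$ wave and for all higher waves. To our knowledge no such proof has been given for this reaction. The closest results concern photoproduction of two spinless mesons with the nucleon spin ignored. There particular wave sets were shown to be free of discrete ambiguities, with a counting argument for larger sets~\cite{jpac}, while some sets have continuous ambiguities~\cite{guo}. Complete experiments for $\pi N\to\pi\pi N$ at fixed decay angles need the recoil polarization~\cite{roberts}, which we do not use.

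Our proof treats the data as a sum of four squares. The tangent space criterion for the uniqueness of such sums is taken from Ottaviani and Turatti~\cite{ot}, who adapted it from tensor decomposition~\cite{cov}. Their theorems concern unconstrained homogeneous polynomials and do not cover squares restricted by parity and by a helicity cutoff. We verify the criterion by a duality argument. Duality of this kind was used for sums of squares in Ref.~\cite{bsv}.

In Section II we define the amplitudes and observables. In Section III we prove that the moments fix almost every set of production amplitudes, up to the transformations that leave all moments invariant (Result 1). In Section IV we obtain the $\pi\pi$ phase shifts and inelasticities (Result 2). In Section V we compare with the earlier analyses and solve the joint equations of Ref.~\cite{svec15} exactly. Section VI contains our conclusions. All results are analytical, and no data are refitted.

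\section{Amplitudes and observables in $\pi^-p\to\pi^-\pi^+n$\\on polarized target.}

\subsection{Transversity amplitudes}

We fix the energy, the momentum transfer $t$ and the dipion mass $m$. The direction of the $\pi^-$ in the Gottfried--Jackson frame is $(x,y,z)=(\sin\vartheta\cos\varphi,\sin\vartheta\sin\varphi,\cos\vartheta)$, with the $y$ axis normal to the production plane. Let $\tau=u,d$ be the target transversity. By parity conservation the unnatural exchange amplitudes $U_\tau$ are even in $y$ and flip the transversity. The natural exchange amplitudes $N_\tau$ are odd in $y$ and conserve it~\cite{lutz}. The spin matrix is
\begin{equation}
M=\begin{pmatrix}N_u&U_d\\U_u&N_d\end{pmatrix},\qquad
U_\tau=\sum_{\ell,\lambda\geq0}U^\ell_{\lambda\tau}Y^c_{\ell\lambda},\qquad
N_\tau=\sum_{\ell,\lambda\geq1}N^\ell_{\lambda\tau}Y^s_{\ell\lambda}.
\end{equation}
Here $Y^c_{\ell\lambda}\propto\cos\lambda\varphi$ and $Y^s_{\ell\lambda}\propto\sin\lambda\varphi$ are the real orthonormal spherical harmonics. The \emph{wave set} $(J,\Lambda)$ consists of all terms with $\ell\leq J$ and $\lambda\leq\min(\ell,\Lambda)$. We assume $1\leq\Lambda\leq J$. The CERN analyses at low $t$ used $\Lambda=1$. We write $A$ for the vector of all partial amplitudes.

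A transverse target polarization has a normal component $P_y$ and a component $P_x$ in the production plane. With a suitable relative phase of the two target states, the angular distribution is
\begin{equation}
W=\tfrac12(1+P_y)F_u+\tfrac12(1-P_y)F_d+P_xF_x,
\end{equation}
where the entries of $\re M^\dagger M$ are
\begin{equation}
F_\tau=|U_\tau|^2+|N_\tau|^2,\qquad F_x=\re(U_u^*N_d+N_u^*U_d). \label{obs}
\end{equation}
The $t$, $p$ and $r$ moments are, up to normalization, the harmonic coefficients of $F_u+F_d$, $F_u-F_d$ and $F_x$. We denote the vector of all moments by $F(A)$.

The functions (\ref{obs}) do not change if the pair $(U_u,N_d)$ is multiplied by a constant phase or is conjugated. The same holds independently for the pair $(N_u,U_d)$. These operations form the group
\begin{equation}
\Gamma=O(2)\times O(2).
\end{equation}
It shifts the relative phase $\omega$ of the two $S$-wave amplitudes by any amount. Uniqueness up to $\Gamma$ is thus the most that can be true.

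\subsection{Observables as a sum of four squares}

Put $\zeta=e^{i\varphi}\tan(\vartheta/2)$ and $\tz=e^{-i\varphi}\tan(\vartheta/2)$. Then $x+iy=2\zeta/(1+\zeta\tz)$ and $z=(1-\zeta\tz)/(1+\zeta\tz)$. From now on $\zeta$ and $\tz$ are independent variables. A polynomial in them is determined by its values on the sphere.

For $\lambda\geq0$ the harmonic $Y_{\ell\lambda}$ is $(x+iy)^\lambda$ times a polynomial of degree $\ell-\lambda$ in $z$. After multiplication by $(1+\zeta\tz)^J$ it is $\zeta^\lambda$ times a polynomial of degree at most $J-\lambda$ in $\zeta\tz$. Counting dimensions, we see that the harmonics of the wave set become a basis of $Q(J,\Lambda)$, where
\begin{equation}
Q(a,b)=\mathrm{span}_{\mathbb C}\{\zeta^i\tz^j:\ 0\leq i,j\leq a,\ |i-j|\leq b\},\qquad 0\leq b\leq a .
\end{equation}
The reflection $y\to-y$ exchanges $\zeta$ and $\tz$. The even part of $Q(a,b)$ is
\begin{equation}
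T(a,b)=\mathrm{span}_{\mathbb C}\{(\zeta\tz)^i(\zeta+\tz)^k:\ i\geq0,\ 0\leq k\leq b,\ i+k\leq a\},
\end{equation}
and for $b\geq1$ the odd part is $(\zeta-\tz)T(a-1,b-1)$. A product of spaces will mean the span of the products. We have
\begin{equation}
T(a,b)\,T(a',b')=T(a+a',b+b'). \label{prod}
\end{equation}
To see this, split the exponent $k$ as $k_1+k_2$ with $k_1\leq b$ and $k_2\leq b'$. Then $i\leq(a-k_1)+(a'-k_2)$ can be split as well.

Introduce one more real variable $\xi$, and define real functions $w_1,\dots,w_4$ by
\begin{equation}
w_1+iw_2=(1+\zeta\tz)^J(U_u+\xi N_d),\qquad
w_3+iw_4=(1+\zeta\tz)^J(N_u+\xi U_d).
\end{equation}
All the data are then contained in the single polynomial
\begin{equation}
\Phi(w)=w_1^2+w_2^2+w_3^2+w_4^2=(1+\zeta\tz)^{2J}\bigl(F_u+2\xi F_x+\xi^2F_d\bigr). \label{Phi}
\end{equation}
Under the involution $\iota:(\zeta,\tz,\xi)\to(\tz,\zeta,-\xi)$ the polynomials $w_1,w_2$ are even and $w_3,w_4$ are odd. They lie in $V_+$ and $V_-$ respectively, where
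\begin{equation}
\begin{split}
V_+&=T(J,\Lambda)\oplus\xi(\zeta-\tz)T(J-1,\Lambda-1),\\
V_-&=(\zeta-\tz)T(J-1,\Lambda-1)\oplus\xi T(J,\Lambda).
\end{split} \label{V}
\end{equation}
We regard $\Phi$ as a polynomial map on the complex vector space $\cA=V_+^2\oplus V_-^2$. The physical amplitudes form a real subspace whose complexification is $\cA$. The group $\Gamma$ acts by orthogonal transformations of $(w_1,w_2)$ and of $(w_3,w_4)$.

\section{Amplitude analysis for arbitrary dipion spin.}

The plan is to show that the tangent space to the set of possible data determines the linear span of the $w_k$. Subsections A to C contain the proof and Subsection D states the result.

\subsection{Amplitudes without common zeros}

Consider the prism
\begin{equation}
\Pi=\{(i,j,k):\ 0\leq i,j\leq J,\ |i-j|\leq\Lambda,\ 0\leq k\leq1\}.
\end{equation}
Let $R_n$ be the span of the monomials $\zeta^i\tz^j\xi^k$ with exponents in $n\Pi$, so that $R_1=V_+\oplus V_-$. The base of $\Pi$ is a lattice hexagon, or a square if $\Lambda=J$. At each vertex the primitive edge vectors form a lattice basis. Hence $\Pi$ defines a smooth projective toric threefold $X=X_0\times\mathbb P^1$ with a very ample line bundle $\cL$. The involution $\iota$ extends to $X$ and $\cL$.

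We use the following standard facts, namely the vanishing theorems of Demazure and of Batyrev--Borisov together with Serre duality (Ref.~\cite{cls}, Section 9.2).
\begin{itemize}
\item $H^0(X,\cL^n)=R_n$ for $n\geq0$, and it vanishes for $n<0$.
\item $H^1(X,\cL^n)=H^2(X,\cL^n)=0$ for every integer $n$.
\item For $n>0$ the space $H^3(X,\cL^{-n})$ is dual to $\Omega_n=H^0(X,K_X\otimes\cL^n)$. The latter is spanned by the monomials interior to $n\Pi$, multiplied by $\varpi/(\zeta\tz\xi)$, where $\varpi=d\zeta\wedge d\tz\wedge d\xi$.
\end{itemize}
The interior exponents satisfy $1\leq i,j\leq nJ-1$, $|i-j|\leq n\Lambda-1$ and $1\leq k\leq n-1$. Put $b=\min(2\Lambda-1,2J-2)$, so that $b+\Lambda=\min(3\Lambda-1,3J-2)$. Then
\begin{equation}
\Omega_1=0,\qquad \Omega_2=Q(2J-2,b)\,\varpi,\qquad
\Omega_3=(\mathbb C\oplus\mathbb C\xi)\,Q(3J-2,b+\Lambda)\,\varpi .
\end{equation}
The form $\varpi$ is even under $\iota$, since the exchange $\zeta\leftrightarrow\tz$ and the sign of $\xi$ each contribute $-1$. We mark even and odd parts by superscripts $\pm$. Thus $\Omega_2^+=T(2J-2,b)\varpi$, and (\ref{prod}) and (\ref{V}) give
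\begin{equation}
V_+\,\Omega_2^+=\Omega_3^+,\qquad V_-\,\Omega_2^+=\Omega_3^- . \label{onto}
\end{equation}

Next we show that for general $w\in\cA$ the four sections $w_k$ have no common zero on $X$. Suppose first that $\iota q\neq q$ for a point $q\in X$. Since $\cL$ is very ample, some $v\in R_1$ vanishes at $\iota q$ but not at $q$. Then $v\pm\iota v\in V_\pm$ are both nonzero at $q$. The equations $w_k(q)=0$ are therefore four independent linear conditions on $w$, while $q$ varies in three dimensions.

The fixed points of $\iota$ form a set of dimension at most one, because $\iota$ acts nontrivially on both factors of $X$. At a fixed point at least one of $V_\pm$ contains a section that does not vanish. This gives at least two conditions on $w$.

In both cases the conditions outnumber the parameters of $q$. As $X$ is projective, the $w$ with a common zero form a proper Zariski closed subset of $\cA$. We denote its complement by $\cA_0$.

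\subsection{Linear relations and duality}

Fix $w\in\cA_0$ and put $I_n=\sum_kw_kR_{n-1}$. Let $E=\mathbb C^4$ be mapped to $R_1$ by $e_k\mapsto w_k$. Since the $w_k$ have no common zero, their Koszul complex on $X$ is exact. It splits into three short exact sequences
\begin{equation}
\begin{split}
&0\to\cK_1\to E\otimes\cL^{-1}\to\mathcal O_X\to0,\\
&0\to\cK_2\to\wedge^2E\otimes\cL^{-2}\to\cK_1\to0,\\
&0\to\wedge^4E\otimes\cL^{-4}\to\wedge^3E\otimes\cL^{-3}\to\cK_2\to0 .
\end{split} \label{kos}
\end{equation}
We tensor them with $\cL^n$ and take cohomology.

The third sequence gives $H^1(\cK_2\otimes\cL^n)=0$. By the second sequence, every section of $\cK_1\otimes\cL^n$ then comes from $\wedge^2E\otimes H^0(\cL^{n-2})$. For $n=1$ this says that the $w_k$ are linearly independent. For $n=2$ it says that for $v_k\in R_1$
\begin{equation}
\sum_kw_kv_k=0\quad\Longrightarrow\quad v_k=\sum_lc_{kl}w_l\ \text{ with constants } c_{kl}=-c_{lk}. \label{syz}
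\end{equation}

The connecting maps of the three sequences are
\begin{equation}
R_n/I_n\to H^1(\cK_1\otimes\cL^n)\to H^2(\cK_2\otimes\cL^n)\to\wedge^4E\otimes H^3(\cL^{n-4}).
\end{equation}
The first is injective by exactness. The other two are injective because $H^1(\cL^{n-2})=0$ and $H^2(\cL^{n-3})=0$. For $n=2$ all three are bijective, because $H^1(\cL)$, $H^2(\mathcal O_X)$ and $H^3(\cL^{-1})$ vanish.

For $n=1,2$ Serre duality now gives a pairing $\langle v,g\rangle$ of $v\in R_n$ with $g\in\Omega_{4-n}$. It has three properties.
\begin{itemize}
\item[(a)] $\langle v,g\rangle=0$ for all $g$ if and only if $v\in I_n$. This is the injectivity just shown.
\item[(b)] $\langle vv',g\rangle=\langle v,v'g\rangle$ for $v,v'\in R_1$ and $g\in\Omega_2$. The connecting maps and Serre duality commute with multiplication by $v'$.
\item[(c)] $\langle\iota v,\iota g\rangle=\langle v,g\rangle$. Indeed, (\ref{kos}) is equivariant when $\iota$ acts on $E$ by $\mathrm{diag}(1,1,-1,-1)$. This acts trivially on $\wedge^4E$, and every automorphism of $X$ acts trivially on $H^3(X,K_X)$.
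\end{itemize}

Let $\epsilon=\pm$, and suppose that $v\in V_\epsilon$ satisfies $vV_\epsilon\subset I_2$. By (a) and (b), $v$ pairs to zero with $V_\epsilon\Omega_2^+$, which is $\Omega_3^\epsilon$ by (\ref{onto}). By (c), it also pairs to zero with $\Omega_3^{-\epsilon}$. By (a), it lies in $I_1$, the span of the $w_k$. Taking parities into account, we have proved
\begin{equation}
\begin{split}
v\in V_+,\ vV_+\subset I_2&\quad\Longrightarrow\quad v\in\mathrm{span}(w_1,w_2),\\
v\in V_-,\ vV_-\subset I_2&\quad\Longrightarrow\quad v\in\mathrm{span}(w_3,w_4).
\end{split} \label{contact}
\end{equation}

\subsection{Solution of the moment equations}

The differential of $\Phi$ at $w$ is $d\Phi_w(v)=2\sum_kw_kv_k$. Its image is $I_2^+$. For $w\in\cA_0$ its kernel is given by (\ref{syz}), where parity leaves only $c_{12}$ and $c_{34}$. The kernel is thus two-dimensional and consists of the infinitesimal phase rotations in $\Gamma$.

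Let $Z\subset R_2^+$ be the Zariski closure of $\Phi(\cA)$. It is irreducible, and its dimension is the generic rank of $d\Phi$, namely $\dim\cA-2$. We call $w$ \emph{regular} if $w\in\cA_0$ and $\Phi(w)$ is a smooth point of $Z$. Each condition defines a nonempty Zariski open subset of $\cA$. The non-regular points therefore lie in the zero set of a nonzero polynomial, and they meet the real subspace of physical amplitudes in a closed set of measure zero.

Let $w$ be regular. The tangent space of $Z$ at $\Phi(w)$ contains $I_2^+$ and has the same dimension, so it equals $I_2^+$. Let $w'\in\cA$ be any solution of $\Phi(w')=\Phi(w)$, regular or not. Since $\Phi$ maps into $Z$, the image of $d\Phi_{w'}$ lies in the same tangent space:
\begin{equation}
w_1'V_++w_2'V_++w_3'V_-+w_4'V_-\subset I_2^+ .
\end{equation}
By (\ref{contact}) we have $w'=Ow$, where $O$ is a constant matrix with two $2\times2$ diagonal blocks. The equation $\Phi(w')=\Phi(w)$ becomes
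\begin{equation}
\sum_{k,l}(O^TO-1)_{kl}\,w_kw_l=0 .
\end{equation}
By (\ref{syz}) and the linear independence of the $w_k$, the symmetric matrix $O^TO-1$ is also antisymmetric, so it vanishes. If $w$ and $w'$ are physical then $O$ is real, again by linear independence. Hence $O\in\Gamma$.

We also need a bound on errors. Let $A$ be regular, and let $d(A')$ be the Euclidean distance from $A'$ to the orbit $\Gamma A$. Suppose that there were amplitudes $A_n$ with $d(A_n)>0$ and $\|F(A_n)-F(A)\|/d(A_n)\to0$. The integral of $F_u+F_d$ over the sphere is the squared norm of the amplitudes. So the numerator grows quadratically with $\|A_n\|$ and the denominator only linearly, and the $A_n$ are bounded.

It follows that $F(A_n)\to F(A)$, and the uniqueness just proved gives $d(A_n)\to0$. Acting on $A_n$ with $\Gamma$, we may take $A$ to be the nearest point of the orbit. A limit point of $(A_n-A)/d(A_n)$ is then a unit vector that is orthogonal to the orbit and lies in the kernel of the differential. This is impossible, because the kernel is tangent to the orbit.

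\subsection{Results of the amplitude analysis}

\noindent\textbf{Result 1.} \emph{Let $1\leq\Lambda\leq J$. The regular amplitudes of the wave set $(J,\Lambda)$ form an open set whose complement has measure zero. If $A$ is regular, then every $A'$ in this wave set with the same $t$, $p$ and $r$ moments lies in $\Gamma A$. Moreover there is a finite constant $C(A)$ such that, for all $A'$ in the wave set,}
\begin{equation}
\min_{\gamma\in\Gamma}\|A'-\gamma A\|\leq C(A)\,\|F(A')-F(A)\| . \label{stab}
\end{equation}

As a check we count the constraints on the moments. Their number is the codimension $\dim R_2^+/I_2^+$ of $Z$, which equals $\dim\Omega_2^+$ by the duality for $n=2$. For $\Lambda=1$ this is $4J-3$. The values 1, 5, 9 agree with the differences $15-14$, $31-26$, $47-38$ in Table 1 of Ref.~\cite{klr97}.

Result 1 has two immediate extensions. A longitudinal target polarization measures $\im(U_u^*N_d)+\im(N_u^*U_d)$, and each conjugation in $\Gamma$ reverses one of the two terms. Unless one term or their sum vanishes identically, only the two phases then remain free. Further, for even $J$ and $\Lambda=1$, the substitution $\vartheta'=2\vartheta$ turns the even waves up to $J$ into the wave set $(J/2,1)$. So Result 1 also holds for $\pi^0\pi^0$ and $\pi^+\pi^+$ production with $\Lambda=1$.

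None of the hypotheses can be dropped.

\emph{Helicity one is needed.} For $\Lambda=0$ we have $F_x=0$ and $F_\tau=|U_\tau(z)|^2$. Any zero of the polynomial $U_\tau$ can be conjugated.

\emph{The $r$ moments are needed.} Without them the two transversities decouple. Each has $2\dim Q(J,\Lambda)$ real parameters and $\dim T(2J,2\Lambda)$ observables. The difference is
\begin{equation}
2\bigl[(2\Lambda+1)(J+1)-\Lambda(\Lambda+1)\bigr]-\bigl[(2\Lambda+1)(2J+1)-\Lambda(2\Lambda+1)\bigr]=\Lambda+1 .
\end{equation}
Besides the phases of $U_\tau$ and $N_\tau$, a general solution thus has at least $\Lambda-1$ free parameters. For $\Lambda=1$ there remain the discrete ambiguities of Ref.~\cite{chung}.

\emph{There are exceptional amplitudes.} If $U_u=U_d$ and $N_u=-N_d$, then $F_u=F_d$ and $F_x=0$. Polarization effects vanish, and every solution of $F_u=|U|^2+|N|^2$ solves the full problem. The constant $C(A)$ diverges as $A$ approaches an ambiguous point.

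\emph{The cutoff is needed.} Multiplying $M$ on the left by the unitary matrix $\bigl(\begin{smallmatrix}z+ix&-y\\y&z-ix\end{smallmatrix}\bigr)$ preserves the parities and $M^\dagger M$, and leads to the wave set $(J+1,\Lambda+1)$. This is the analogue of the Minami ambiguity~\cite{minami}.

\subsection{Analytical selection of the solution for $S$ and $P$ waves}

For $J=1$ the surviving solution can be found explicitly. Put $\mathbf x=(1,z,x)$, and write $U_\tau=\mathbf a_\tau\cdot\mathbf x$ and $N_\tau=n_\tau y$. With $g=\mathrm{diag}(1,-1,-1)$ we have $y^2=\mathbf x^Tg\mathbf x$. The data take the form $F_\tau=\mathbf x^TK_\tau\mathbf x$ and $F_x=y\,\mathbf r\cdot\mathbf x$, where
\begin{equation}
K_\tau=\re(\mathbf a_\tau\mathbf a_\tau^\dagger)+\nu_\tau g,\qquad \nu_\tau=|n_\tau|^2,\qquad
\mathbf r=\re(n_u^*\mathbf a_d+n_d^*\mathbf a_u).
\end{equation}
Hence $\nu_\tau\geq0$ is a root of the cubic $\det(K_\tau-\nu g)$ at which $K_\tau-\nu g$ is positive semidefinite. Semidefiniteness holds on an interval of $\nu$. The cubic has finitely many roots, so by convexity the matrix is definite at every interior point. Only the two end points qualify. They are the familiar solutions Up and Down, and the pairs $(\nu_u,\nu_d)$ are the four solutions $(i,j)$ of Ref.~\cite{svec15}.

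For a given pair, each $\mathbf a_\tau$ is known up to a phase and conjugation. Make any choice. Suppose that both matrices $K_\tau-\nu_\tau g$ have rank two and that their null vectors $\mathbf k_\tau$ are not parallel. Since $\mathbf k_u\cdot\mathbf a_u=0$, projecting $\mathbf r$ on $\mathbf k_u$ gives
\begin{equation}
n_u^*=\frac{\mathbf k_u\cdot\mathbf r\pm i\sqrt{\nu_u|\mathbf k_u\cdot\mathbf a_d|^2-(\mathbf k_u\cdot\mathbf r)^2}}{\mathbf k_u\cdot\mathbf a_d},
\end{equation}
and the same formula holds with $u\leftrightarrow d$. The pair is a solution if and only if both square roots are real and, for some choice of the two signs,
\begin{equation}
(\mathbf k_u\times\mathbf k_d)\cdot\bigl[\mathbf r-\re(n_u^*\mathbf a_d+n_d^*\mathbf a_u)\bigr]=0 . \label{select}
\end{equation}
By Result 1, only one pair passes this test when the amplitudes are regular.

\section{Joint $\pi^-\pi^+$ and $\pi^0\pi^0$ phase-shift analysis\\for all partial waves.}

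\subsection{Relation between production and scattering amplitudes}

We write $h_\ell=f^2_\ell$ for the isospin 2 waves and take them as known, as in Refs.~\cite{klr97,klr02,svec15}. The $\pi^-\pi^+$ waves are
\begin{equation}
f_\ell=\tfrac23f^0_\ell+\tfrac13h_\ell\quad(\ell\text{ even}),\qquad f_\ell=f^1_\ell\quad(\ell\text{ odd}). \label{iso}
\end{equation}
All waves are cut off at $\ell=J$. The helicity zero bilinears
\begin{equation}
\rho_{\ell\ell'}(t)=\sum_{\tau=u,d}\re\bigl(U^\ell_{0\tau}U^{\ell'*}_{0\tau}\bigr)
\end{equation}
are invariant under $\Gamma$. In particular they do not depend on $\omega$.

We make the usual pion pole assumption~\cite{chew,mms}. The amplitudes are continuous on a physical interval of $t$. The functions $(t-\mu^2)^2\rho_{\ell\ell'}(t)$ are analytic there, and they continue along a fixed path to $t=\mu^2$, where $\mu$ is the pion mass. At that point
\begin{equation}
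\lim_{t\to\mu^2}(t-\mu^2)^2\rho_{\ell\ell'}(t)=\mathcal N\sqrt{(2\ell+1)(2\ell'+1)}\,G_{\ell\ell'},\qquad
G_{\ell\ell'}=\re(f_\ell f_{\ell'}^*). \label{pole}
\end{equation}
The constant $\mathcal N\neq0$ is known from kinematics and the $\pi NN$ coupling. Contributions without the pion pole, such as $a_1$ exchange and absorption, need no model.

Suppose that the amplitudes are regular at one point $t_0$ of the interval. For every $\pi\pi$ amplitude this holds for almost every value of the non-pole part at $t_0$, since a translate of a null set is a null set. By continuity they are regular near $t_0$. Result 1 then fixes $\rho_{\ell\ell'}(t)$ on an open interval, and analytic continuation fixes $G_{\ell\ell'}$.

The matrix $G$ is the Gram matrix of the $f_\ell$, viewed as vectors in a plane. It determines them up to one common rotation or reflection,
\begin{equation}
f_\ell\to e^{i\psi}f_\ell\qquad\text{or}\qquad f_\ell\to e^{2i\psi}f_\ell^* . \label{O2}
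\end{equation}
The $\pi\pi$ differential cross section alone would leave each Barrelet zero free to be conjugated separately.

To remove (\ref{O2}) we use charge exchange, in the spirit of Refs.~\cite{klr02,svec15}. Define
\begin{equation}
f_e(z)=\sum_{\ell\ \rm even}(2\ell+1)f_\ell P_\ell(z),\qquad h(z)=\sum_{\ell\ \rm even}(2\ell+1)h_\ell P_\ell(z).
\end{equation}
The amplitude for $\pi^-\pi^+\to\pi^0\pi^0$ is proportional to $f^0_\ell-h_\ell=\frac32(f_\ell-h_\ell)$. With $q$ the pion momentum in the dipion rest frame, its cross section is
\begin{equation}
\frac{d\sigma_{00}}{d\Omega}=\frac{|f_e(z)-h(z)|^2}{2q^2},\qquad
\Sigma\equiv\frac{q^2\sigma_{00}}{2\pi}=\sum_{\ell\ \rm even}(2\ell+1)|f_\ell-h_\ell|^2 . \label{cex}
\end{equation}
It is the pole residue of the unpolarized distribution in $\pi^-p\to\pi^0\pi^0n$. No amplitude analysis of that reaction is required.

\subsection{Analytical solution with an elastic $P$ wave}

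Let $f_1=e^{i\delta_P}\sin\delta_P$ with $0<\delta_P<\pi$. Then $\sin^2\delta_P=G_{11}$, and $\delta_P$ is known once we know on which side of the $\rho^0(770)$ we are. Introduce real components by
\begin{equation}
f_\ell=e^{i\delta_P}(\alpha_\ell+i\beta_\ell),\qquad h_\ell=e^{i\delta_P}(\alpha'_\ell+i\beta'_\ell).
\end{equation}
The Gram matrix gives
\begin{equation}
\alpha_\ell=G_{\ell1}/\sin\delta_P,\qquad \beta_\ell\beta_{\ell'}=G_{\ell\ell'}-\alpha_\ell\alpha_{\ell'} . \label{alpha}
\end{equation}
Expanding $\Sigma$ gives one linear equation for the $\beta_\ell$,
\begin{equation}
\sum_{\ell\ \rm even}(2\ell+1)\beta'_\ell\beta_\ell=D,\qquad
D=\frac12\sum_{\ell\ \rm even}(2\ell+1)\bigl(G_{\ell\ell}+|h_\ell|^2-2\alpha'_\ell\alpha_\ell\bigr)-\frac\Sigma2 . \label{D}
\end{equation}
The number $D$ is known from the data. If $D\neq0$, we multiply (\ref{D}) by one $\beta_\ell$ and use (\ref{alpha}). This gives, for every $\ell$,
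\begin{equation}
\beta_\ell=\frac1D\sum_{\ell'\ \rm even}(2\ell'+1)\bigl(G_{\ell\ell'}-\alpha_\ell\alpha_{\ell'}\bigr)\beta'_{\ell'} . \label{beta}
\end{equation}
If $D=0$, exactly the common sign of the $\beta_\ell$ is left open. At isolated masses it is fixed by continuity in $m$.

For $J=1$ the solution is simpler. Take $h_0=e^{i\delta^2_S}\sin\delta^2_S\neq0$. The $S$ wave $f_0$ then obeys two real linear equations,
\begin{equation}
\re(f_0e^{-i\delta_P})=\alpha\equiv\frac{G_{01}}{\sin\delta_P},\qquad
\re(f_0e^{-i\delta^2_S})=\gamma\equiv\frac{G_{00}+\sin^2\delta^2_S-\Sigma}{2\sin\delta^2_S}.
\end{equation}
Their solution is $f_0=i(\alpha e^{i\delta^2_S}-\gamma e^{i\delta_P})/\sin(\delta_P-\delta^2_S)$. With (\ref{pw}) and (\ref{iso}) it yields
\begin{equation}
\eta^0_Se^{2i\delta^0_S}=\frac{3-e^{2i\delta^2_S}}2+3\,\frac{\gamma e^{i\delta_P}-\alpha e^{i\delta^2_S}}{\sin(\delta_P-\delta^2_S)} . \label{swave}
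\end{equation}
The formula loses sensitivity where $\delta_P-\delta^2_S$ passes through $180^\circ$, which happens near 1 GeV. The condition $|f_0|^2=G_{00}$ is left over as a test,
\begin{equation}
\alpha^2+\gamma^2-2\alpha\gamma\cos(\delta_P-\delta^2_S)=G_{00}\sin^2(\delta_P-\delta^2_S). \label{test}
\end{equation}

\subsection{Solution in the inelastic region}

For $J\geq2$ the angular distribution in (\ref{cex}) can replace the elasticity of the $P$ wave. The function $|f_e|^2$ is known from $G$, so (\ref{cex}) determines $\re(f_eh^*)$ for all $z$. We say that a polynomial has a \emph{fixed phase} if its values for $-1\leq z\leq1$ lie on one line through the origin.

Any second solution is related to $f$ by (\ref{O2}) and has the same $\re(f_eh^*)$. For a rotation this means
\begin{equation}
\re\bigl[(e^{i\psi}-1)f_eh^*\bigr]=0 .
\end{equation}
So either $e^{i\psi}=1$ or $f_eh^*$ has a fixed phase. For a reflection it means
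\begin{equation}
\re\bigl[(e^{2i\psi}f_e^*-f_e)h^*\bigr]=-2\,\im(e^{-i\psi}f_e)\,\im(e^{-i\psi}h)=0 .
\end{equation}
A product of real polynomials vanishes on an interval only if one factor vanishes identically. So $f_e$ or $h$ has a fixed phase.

If none of $f_e$, $h$ and $f_eh^*$ has a fixed phase, there is no second solution. The condition on $h$ holds whenever $\im(h_0h_2^*)\neq0$. The other two then hold for almost every $f$, because the values of $f_e$ at two points with different $z^2$ can be chosen freely.

If the isospin 2 waves above the $S$ wave are neglected, $h\neq0$ has the fixed phase $\delta^2_S$. When $f_e$ has no fixed phase, the only other candidate is then $e^{2i\delta^2_S}f_\ell^*$. It is excluded if it violates $\eta^I_\ell\leq1$ in any wave.

\subsection{Results of the joint phase-shift analysis}

\noindent\textbf{Result 2.} \emph{Let the production amplitudes belong to a wave set $(J,\Lambda)$ with $1\leq\Lambda\leq J$, satisfy the pole assumption (\ref{pole}), and be regular at one point of the interval in $t$. The $t$, $p$ and $r$ moments on that interval determine all $\pi^-\pi^+$ partial waves up to the common transformation (\ref{O2}). Given the isospin 2 waves, every $\eta^I_\ell e^{2i\delta^I_\ell}$ is uniquely determined in each of the following cases.}
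\begin{itemize}
\item[(i)] \emph{The $P$ wave is elastic and nonzero, the sign of $\cos\delta_P$ and the cross section $\sigma_{00}$ are given, and $D\neq0$. The solution is given by (\ref{alpha}) and (\ref{beta}), and for $J=1$ by (\ref{swave}).}
\item[(ii)] \emph{The distribution $d\sigma_{00}/d\Omega$ is given, and none of $f_e$, $h$, $f_eh^*$ has a fixed phase. No wave is assumed elastic.}
\end{itemize}

\subsection{A note on spin mixing}

The spin mixing of Ref.~\cite{svec15} is a unitary transformation of the helicity zero $S$- and $P$-wave amplitudes. It maps the wave set onto itself. For any mixing parameters, any observed amplitudes are therefore the image of other amplitudes in the same set. At fixed $m$ and $t$, consistency with mixing places no restriction on the moments unless more is assumed about the unmixed amplitudes.

The pion pole does give a test. Where only elastic $S$ and $P$ waves contribute and there is no mixing, the four numbers $G_{00}$, $G_{01}$, $G_{11}$ and $\Sigma$ depend on just two unknown phase shifts. They must satisfy (\ref{test}), and the right side of (\ref{swave}) must have modulus one. If both relations hold, the residues are described without mixing, wherever $\delta^0_S$ crosses $90^\circ$.

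\section{Comparisons with the earlier phase-shift analyses}

The Cracow analyses~\cite{klr97,klr02} assign Breit--Wigner phases to the leading waves, connect the two transversities by an extra phase, and fit a vertex correction. Svec~\cite{svec15} takes $\omega=\pm\pi$ from a self-consistency condition. As written in Ref.~\cite{svec07}, this condition equates $|A|^2|B|^2$ with $(\re AB^*)^2+(\im AB^*)^2$ for two helicity amplitudes, which is true for every $\omega$. The invariance under $\Gamma$ shows that no condition on the moments can fix $\omega$, in agreement with Ref.~\cite{klr97}. Result 2 needs none of these inputs. Its price is the extrapolation in $t$, which the earlier work avoided by using one wide bin.

The joint equations of Ref.~\cite{svec15} can be solved exactly in their own setting. We mark the equation numbers of that paper with an S. Put $s=\sin\delta^2_S<0$, $c=\cos\delta^2_S>0$ and $h_0=se^{i\delta^2_S}$. The data are the $S$-wave intensities $I$ and $I_0$ for $\pi^-\pi^+$ and $\pi^0\pi^0$, and the flip amplitude $|S_1|$. The unknowns are a vertex factor $|C_\pi|$, a phase $\theta$ and $\eta^0_S$. Equations (S4.25) and (S4.26) state that
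\begin{equation}
f_0=|f_0|e^{i(\delta^2_S-\theta)},\qquad |f_0|^2=2|S_1|^2/|C_\pi|^2 . \label{par}
\end{equation}
(The text of Ref.~\cite{svec15} prints $\delta^0_S$ for the phase of $h_0$. Its formulas require $\delta^2_S$.) The intensity relation (S4.24) then becomes
\begin{equation}
|f_0-h_0|^2=\kappa|f_0|^2,\qquad \kappa=\frac{I_0-I+|S_1|^2}{|S_1|^2}. \label{apol}
\end{equation}

Let $\cS=\eta^0_Se^{2i\delta^0_S}$, $\cS_2=e^{2i\delta^2_S}$ and $\cS_*=(3-\cS_2)/2$. Then $3if_0=\cS-\cS_*$ and $3i(f_0-h_0)=\cS-\cS_2$. Thus (\ref{apol}) is the circle $|\cS-\cS_2|^2=\kappa|\cS-\cS_*|^2$, or a line if $\kappa=1$. With $B=\cS_2-\kappa\cS_*$ and $|\cS_*|^2=1+3s^2$ it reads
\begin{equation}
2\eta^0_S|B|\cos(2\delta^0_S-\arg B)=(1-\kappa)(\eta^0_S)^2+1-\kappa(1+3s^2). \label{circle}
\end{equation}
Each point of this curve with $f_0\neq0$ gives $|C_\pi|$ and $\theta$ through (\ref{par}), and solves (S4.40) and (S4.41). The third equation (S4.42) was derived from these two, so when derived correctly it adds nothing. For $\kappa>0$ the system has a one-parameter family of solutions and does not determine $\eta^0_S$. For a prescribed $\eta^0_S$, Eq.~(\ref{circle}) gives $\delta^0_S$ exactly. The information that closes the system in (\ref{swave}) is the $S$--$P$ interference and the pole normalization.

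The procedure of Ref.~\cite{svec15} nevertheless returns an inelasticity different from the trial value $\eta$. The reason is as follows. From $\eta^0_S=|3f_0-h_0-i|$ and $|h_0+i|^2=1+3s^2$ we find
\begin{equation}
(\eta^0_S)^2=9|f_0|^2-12s|f_0|\cos\theta+6c|f_0|\sin\theta+1+3s^2 . \label{eta}
\end{equation}
Equation (S4.32) has $1+5s^2$ in place of $1+3s^2$, and the difference is carried into the coefficient $C_3$ of (S4.36). A root of the quadratic (S4.37) therefore makes the right side of (\ref{eta}) equal to $\eta^2-2s^2$, for one sign of $\theta$.

To find that sign we use $|f_0-h_0|^2=|f_0|^2+s^2-2s|f_0|\cos\theta$. For $\eta\leq1$ we obtain
\begin{equation}
6c|f_0|\sin\theta=\eta^2-1+s^2-3|f_0|^2-6|f_0-h_0|^2\leq\eta^2-1-s^2<0 .
\end{equation}
Here $3|f_0|^2+6|f_0-h_0|^2\geq2|h_0|^2=2s^2$ by the triangle and Cauchy--Schwarz inequalities. The sign is $\theta<0$, which is the one adopted in Ref.~\cite{svec15}. Consequently the printed prescription gives
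\begin{equation}
\eta^0_S=\sqrt{\eta^2-2\sin^2\delta^2_S},\qquad\text{that is,}\qquad
\eta^0_S=\sqrt{\cos2\delta^2_S}\ \text{ for }\eta=1 . \label{artefact}
\end{equation}
This does not depend on $I$, $I_0$ or $|S_1|$. The values $\eta^0_S<1$ that it produces are not a measurement of the inelasticity. Equation (\ref{artefact}) also shows that there is no solution when $2s^2>\eta^2$. This fits the loss of solutions at small $\eta$ reported in Ref.~\cite{svec15}.

\section{Conclusions and outlook}

We have shown that a transversely polarized target is enough for a unique amplitude analysis of $\pi^-p\to\pi^-\pi^+n$, in every wave set $(J,\Lambda)$ with $\Lambda\geq1$ and for almost all amplitudes. Only the transformations in $\Gamma$ remain, and they cancel in the quantities that enter the pion pole. The proof uses only spins and parities, so it applies equally to the production of $K\pi$, $K\bar K$ or $\eta\pi$ by a pseudoscalar beam on a nucleon.

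Under the conditions of Result 2, the pion pole and the $\pi^0\pi^0$ data then fix all phase shifts and inelasticities. This establishes, for exact data, the uniqueness of $\delta^0_S$ anticipated in Ref.~\cite{svec15}. It extends that uniqueness to all waves and to the inelastic region, and it replaces the approximate joint solution by the closed forms (\ref{beta}) and (\ref{swave}).

The results have limits. They assume a finite wave set and moments at definite $m$ and $t$, whereas the CERN data are averaged over $0.005<|t|<0.2$ (GeV/c)$^2$. The bound (\ref{stab}) controls the amplitudes at physical $t$ but not the extrapolation to the pole. We have not estimated its constant, which can be large when polarization effects are small. The two branches found in the CERN fits at finite statistics are therefore compatible with Result 1, and we do not improve the numerical values from dispersive analyses. A future measurement should combine narrow bins in $t$ with precise $r$ moments. Equation (\ref{select}) then selects the production amplitudes below the $K\bar K$ threshold, and (\ref{test}) checks the resulting phase shifts.

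\end{document}
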